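# Completing the product: a short proof of the weight distribution of polar codes below twice the minimum distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Li, Zhang, Wang, Yan and Ma counted the codewords of weight less than twice the minimum distance in every decreasing monomial code, and so in every decreasing polar code. We give a short proof based on one step, analogous to completing the square, which splits a canonical flat off a Boolean polynomial. For quadratics this step is a bijection, so no duplicate representations have to be removed. In general it gives a weight inequality that proves the Kasami–Tokura classification, which the earlier proofs assume. The whole argument uses only linear algebra.

## 1. The theorem

We identify a function $\mathbb F_2^m\to\mathbb F_2$ with its multilinear polynomial and with its support. Put $[m]=\{1,\dots,m\}$ and $x_S=\prod_{s\in S}x_s$. We write $S-j+s$ for the set $S$ with $j$ replaced by $s$.

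Write $S\preceq T$ if there is an injection $\phi:S\to T$ with $s\le\phi(s)$ for all $s\in S$. This is the usual order on monomials [1]. Let $\mathcal I$ be a nonempty family of subsets of $[m]$ that is *decreasing*, that is, closed downwards under $\preceq$. Let $C$ be the span of the $x_S$ with $S\in\mathcal I$. Put
$$r=\max_{S\in\mathcal I}|S|,\qquad n=m-r,\qquad N=2^m,\qquad w_\mu=2^{n+1}-2^{n+1-\mu}.$$

For disjoint $H,J\subseteq[m]$, define
$$\nu_H(j)=1+\#\{s\in[m]\setminus H:s<j\},\qquad \lambda_H(J)=\sum_{j\in J}\nu_{H\cup J}(j),\qquad \lambda(J)=\lambda_\emptyset(J).$$
The family $\mathcal I_H=\{S\subseteq[m]\setminus H:H\cup S\in\mathcal I\}$ is decreasing on $[m]\setminus H$. Let $C_H$ be its code.

The answer involves two sums, each of which is $0$ if its range is empty. The first is
$$P_\mu=\sum_{H,M}2^{\lambda(H)+\alpha+\beta+2\gamma}.$$
Here $|H|=r-2$, and $M$ is a set of $\mu$ disjoint pairs $\{i_t<j_t\}\in\mathcal I_H$. The exponents are as follows:

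- $\alpha$ is the number of crossings $i_k<i_t<j_k<j_t$.
- $\beta$ is the number of $(s,t)$ with $i_t<s<j_t$ and $s$ in neither $H$ nor any pair of $M$.
- $\gamma=\sum_t\nu_H(i_t)$.

The second sum is
$$Q_\mu=\frac12\sum_{H,J,K}2^{\lambda(H)+\lambda_H(J)}\prod_{k\in K}\Bigl(2^{d(k)}-\mathbf 1_{k\in J}\,2^{|J\cap[k]|}\Bigr).$$
Here $|H|=r-\mu$, and $J,K$ are $\mu$-subsets of $[m]\setminus H$ such that $J,K\in\mathcal I_H$ or $J=K$. Also
$$d(k)=1+\#\{s<k:\ s\notin H\cup K,\ K-k+s\in\mathcal I_H\}.$$

**Theorem 1** (Ye et al. [2]). *Every nonzero weight of $C$ below $2^{n+1}$ equals $w_\mu$ for some integer $\mu\ge1$. The number of words of weight $w_\mu$ is*
$$\sum_{J\in\mathcal I,\ |J|=r}2^{\lambda(J)}\quad(\mu=1),\qquad\quad P_2\quad(\mu=2),\qquad\quad P_\mu+Q_\mu\quad(\mu\ge3).$$
*All these numbers can be computed in time polynomial in $N$.*

This is Theorem 6 of [2], together with its complexity claim, and with no upper restriction on $\mu$. The formulas printed there contain four slips. The Appendix matches the two statements term by term and explains the corrections.

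### Previous proofs

Bardet, Drăgoi, Otmani and Tillich [1] proved the case $\mu=1$. Rowshan, Drăgoi and Yuan [3] proved the case $\mu=2$. I know two proofs of the general case.

- Ye et al. [2] rewrite normal forms until the redundant coefficients are zero, and then show that the remaining coefficients are free. This takes seven lemmas and five appendices.
- Rowshan, Drăgoi and Yuan [4] and Drăgoi and Rowshan [5] use Minkowski sums of orbits of the lower triangular affine group. They count collisions in these sums, introduce further subgroups, and prove that the resulting sets are disjoint.

Both start from the normal forms of Kasami and Tokura. We need only the following geometric version. An *$n$-flat* is an affine subspace of dimension $n$.

**Theorem 2** (Kasami–Tokura [6]). *If $\deg f\le r$ and $\operatorname{wt}f<2^{n+1}$, then $f$ is a sum of at most two $n$-flats, or $f$ is contained in an $(n+2)$-flat.*

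### What is new

The contribution is the proof. Sections 2 and 3 derive all the formulas from Theorem 2, and are the part to compare with the earlier proofs.

1. Lemma 4 gives each word counted by $P_\mu$ exactly one representation. This replaces Lemmas 4, 5 and 7 and Appendices B–D of [2], and the collision counts of [3, 4].
2. One argument gives $Q_\mu$, for which [2] and [5] each have three formulas. The uniqueness statement that [2] quotes from [6] is proved in a few lines.
3. Lemma 4 also proves Theorem 2 in less than a page (Section 4). I have not seen this proof elsewhere.

Several ingredients are known. The echelon count $2^{\lambda(J)}$ is in [1], and Lemma 3 is a geometric version of the "restricted form" of [2]. Choosing independent factors one at a time follows [2], and the set defining $d(k)$ appears in [5]. In degree two, Lemma 4 is a step of Dickson's reduction [7, Ch. 15], and we count with it much as Haglund [8] counts matrices on Ferrers boards. A related normalization by the triangular group appears in [9].

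## 2. Completing the product

We use three standard facts.

**Fact A.** *A nonzero polynomial of degree $k$ equals $1$ on a proportion at least $2^{-k}$ of its domain.*

Indeed, a monomial $x_J$ of degree $k$ survives however the variables outside $J$ are fixed.

**Fact B.** *Every flat is uniquely a product $\prod_{j\in J}(x_j+a_j)$, where $a_j$ is affine in the variables $x_s$ with $s<j$ and $s\notin J$.*

This is the reduced echelon form of its equations. We call $J$ the *pivot set*; its size is the codimension. Exactly $2^{\lambda_H(J)}$ flats have pivot set $J$ and involve no variable indexed by $H$. Expanding in the pivot variables gives
$$\prod_{j\in J}(x_j+a_j)=x_J+\sum_{j\in J}a_j\,x_{J-j}+(\text{terms with at most }|J|-2\text{ pivot variables}).\tag{1}$$

**Fact C.** *If $\ell_j$ is affine in $x_1,\dots,x_j$ for each $j\in J$, then every monomial $x_S$ of $\prod_{j\in J}\ell_j$ has $S\preceq J$.*

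Indeed, the variables of $x_S$ come from distinct factors. In particular, a flat belongs to a decreasing monomial code exactly when its pivot monomial $x_J$ does.

**Lemma 3.** *Let $F$ be a flat with pivot set $H$. Each nonzero function contained in $F$ is uniquely $Fq$, with $q$ a function of the variables outside $H$. We have $\deg Fq=|H|+\deg q$, and $Fq\in C$ if and only if $q\in C_H$.*

*Proof.* The variables outside $H$ are coordinates on $F$. The terms of $Fq$ divisible by $x_H$ sum to $x_Hq$. This gives the degree and the "only if" part. For the "if" part, apply Fact C to $Fx_S$ for each monomial $x_S$ of $q$. ∎

Order subsets of $[m]$ by $\sum_{s\in S}2^s$. The *leading set* of a nonzero polynomial of degree $k$ is the last $k$-set $J$ such that $x_J$ occurs in it. By Fact C, the leading set of a flat is its pivot set.

**Lemma 4 (completing the product).** *Let $f$ have degree $k$ and leading set $J$. There is exactly one flat $L$ with pivot set $J$ such that every monomial of $f+L$ has at most $k-2$ variables from $J$. It involves only variables that occur in $f$.*

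*Proof.* Expand $f$ in the variables from $J$. Since $\deg f=k$, the expansion begins $x_J+\sum_j a_jx_{J-j}$, with each $a_j$ affine in the other variables. If $x_s$ occurs in $a_j$, then $J-j+s$ precedes $J$, so $s<j$. By (1), the flat $L=\prod_j(x_j+a_j)$ works and no other does. ∎

## 3. The count

Divide the nonzero words of $C$ of weight below $2^{n+1}$ into three classes: the $n$-flats, the other words contained in an $(n+2)$-flat, and the rest.

The $n$-flats have weight $w_1$. By Facts B and C, there are $\sum_{J\in\mathcal I,\,|J|=r}2^{\lambda(J)}$ of them.

### 3.1. The other words contained in an $(n+2)$-flat

The $(n+2)$-flat $F$ containing such a word $f$ is unique. Otherwise $f$ would lie in an $(n+1)$-flat. It would be affine there by Lemma 3, and so would be an $n$-flat.

Fix $F$. For each pivot set $H$ of size $r-2$ there are $2^{\lambda(H)}$ choices. By Lemma 3, $f=Fq$ with $q\in C_H$ and $\deg q\le2$. Let $\operatorname{bias}q$ be the average of $(-1)^q$. Then
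$$\operatorname{wt}f=2^{n+1}(1-\operatorname{bias}q),$$
so we must list the $q\in C_H$ of positive bias.

Suppose $q$ has degree $2$ and leading set $E=\{i,j\}$. Lemma 4 writes it uniquely as
$$q=L+q',$$
where $L$ is a flat with pivot set $E$ and $q'$ involves neither $x_i$ nor $x_j$. The quadratic monomials of $q'$ precede $E$. Conversely, any such $L$ and $q'$ give a $q$ with leading set $E$. This splitting has two properties.

- We have $q\in C_H$ if and only if $E\in\mathcal I_H$ and $q'\in C_H$, by Fact C.
- We have $\operatorname{bias}q=\frac12\operatorname{bias}q'$. Indeed, as $(x_i,x_j)$ takes its four values, $q'$ is constant and $L$ equals $1$ once.

Repeat until the remainder is affine. The only affine function of positive bias is $0$. So the $q\in C_H$ of positive bias are listed, **each exactly once**, by the sums
$$q=L_1+\dots+L_\mu.\tag{2}$$
Here the $E_t=\{i_t<j_t\}\in\mathcal I_H$ are disjoint pairs with $j_1>\dots>j_\mu$. Each $L_t$ is an arbitrary flat with pivot set $E_t$ in the variables outside $H\cup E_1\cup\dots\cup E_{t-1}$. The bias is $2^{-\mu}$, so $\operatorname{wt}f=w_\mu$. The word belongs to the present class exactly when $\mu\ge2$.

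It remains to add up the free coefficients. The flat $L_t$ has two constants, two coefficients for each available $s<i_t$, and one for each available $s$ between $i_t$ and $j_t$. Compare this with the contribution of $E_t$ to $\beta+2\gamma$. We lose $2$ for each pair enclosing $E_t$, gain $2$ for each pair enclosed by $E_t$, and gain $1$ for each $E_k$ with $k>t$ that crosses $E_t$. Summed over $t$, the first two corrections cancel and the third gives $\alpha$. Hence this class has $P_\mu$ words of weight $w_\mu$, for each $\mu\ge2$.

### 3.2. The remaining words

By Theorem 2, each remaining word is a sum $f=A+B$ of two $n$-flats. They meet, since $\operatorname{wt}f<2^{n+1}$. Write $\dim(A\cap B)=n-\mu$. Then $\operatorname{wt}f=w_\mu$, and $A,B$ span an $(n+\mu)$-flat $F$. The values $\mu=1,2$ give the earlier classes, so $\mu\ge3$. Conversely, if $\mu\ge3$, then $f$ contains at least $7/8$ of each of $A$ and $B$. So it spans $F$ and belongs to neither earlier class.

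**The word determines $\{A,B\}$.** These are the only $n$-flats with more than $3/4$ of their points in $f$. Any other such flat would meet $A$ and $B$ in two proper subflats covering more than $3/4$ of it. These would have to be complementary hyperplanes. Then $A$ and $B$ would share $n-1$ independent directions, giving $\mu\le1$.

We therefore count ordered pairs $(A,B)$ and divide by $2$. Fix $F$, which has $2^{\lambda(H)}$ choices for each pivot set $H$ of size $r-\mu$. By Lemma 3 we may work in the variables outside $H$, with the code $C_H$. There
$$A=\prod_{j\in J}(x_j+a_j),\qquad B=\prod_{k\in K}(x_k+b_k),\qquad |J|=|K|=\mu.$$
The condition $\dim(A\cap B)=n-\mu$ says that $1$ and the $2\mu$ factors are linearly independent.

For $k\in K$, let $V_k$ be the space of affine functions of those $x_s$ with $s<k$, $s\notin H\cup K$ and $K-k+s\in\mathcal I_H$. Then $\dim V_k=d(k)$. Since $\mathcal I_H$ is decreasing, $V_l\subseteq V_k$ for $l<k$.

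**Membership in the code.** If $J\ne K$, the later of $x_J,x_K$ occurs in $A+B$. So $A+B\in C_H$ forces one of the flats, and hence both, to lie in $C_H$. The condition is thus $J,K\in\mathcal I_H$. In this case $b_k$ ranges over all of $V_k$.

If $J=K$, then by (1) the coefficient of $x_{K-k}$ in $A+B$ is $a_k+b_k$. So $b_k$ must lie in $a_k+V_k$. This is also sufficient, because
$$A+B=\sum_{k\in K}(a_k+b_k)\prod_{l\in K,\ l<k}(x_l+b_l)\prod_{l\in K,\ l>k}(x_l+a_l).$$
By independence $a_k+b_k$ is not constant. If $x_s$ is its last variable, then $K-k+s\in\mathcal I_H$, and the $k$th term lies in $C_H$ by Fact C.

In both cases, therefore, $b_k$ has a permitted range of size $2^{d(k)}$.

**Independence.** Choose $A$ in one of $2^{\lambda_H(J)}$ ways, and then choose the $b_k$ in increasing order of $k$. List $1$ and the factors by increasing pivot, putting the factor of $A$ first in a tie. A factor with a new pivot is independent of its predecessors. So only $x_k+b_k$ with $k\in J$ can fail. It fails exactly when
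$$b_k=a_k+g+h,$$
where $g$ is a combination of $1$ and the factors of $A$ with pivot below $k$, and $h$ is a combination of the factors of $B$ with pivot below $k$.

There are $2^{|J\cap[k]|}$ choices of $g$. For each, exactly one $h$ cancels the pivot variables of $B$, which must be absent from $b_k$. The resulting values of $b_k$ are distinct, because the predecessors are independent. They all lie in the permitted range. This is clear if $J\ne K$, and if $J=K$ they form the set
$$a_k+\operatorname{span}\{1,\ a_l+b_l:l\in K,\ l<k\}\subseteq a_k+V_k.$$

Thus every valid choice of the earlier $b_l$ has exactly $2^{d(k)}-\mathbf 1_{k\in J}2^{|J\cap[k]|}$ valid extensions. Multiplying over $k$, summing and halving gives $Q_\mu$. This proves the formulas of Theorem 1. ∎

## 4. Proof of the Kasami–Tokura theorem

Write $\|f\|=2^{-n}\operatorname{wt}f$. Let $\deg f\le r$ and $0<\|f\|<2$. By Fact A, $\|f\|\ge1$ and $\deg f=r$. Lemma 4 gives $f=L+f'$, with $L$ an $n$-flat.

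Fix the values of the non-pivot variables of $L$. The resulting fibre contains one point of $L$. On it, $f'$ has degree at most $r-2$ in $r$ variables. By Fact A, the fibre contains either no points of $f'$ or at least four. Hence
$$\|Lf'\|\le\tfrac14\|f'\|,\qquad \|f\|=1+\|f'\|-2\|Lf'\|\ge1+\tfrac12\|f'\|.\tag{3}$$
In particular $\|f'\|\le2\|f\|-2<\|f\|$. We prove Theorem 2 by induction on the weight, starting from $f=0$.

**Case 1: $f'$ is not a sum of at most two $n$-flats.** By induction, $f'$ lies in an $(n+2)$-flat $F$. Splitting off two more flats in the same way leaves nonzero remainders $f''$ and $f'''$. Since $\|f'''\|\ge1$, inequality (3) gives $\|f''\|\ge3/2$ and then $\|f'\|\ge7/4$. As $\|f'\|<\|f\|<2$, it also gives
$$3/8<\|Lf'\|<1/2.$$

So $L\cap F$ is all of $L$ or half of $L$. Suppose it is half. By Lemma 3, the function $1+f'$ has degree at most $2$ on $F$, and hence on $L\cap F$. It equals $1$ on a proportion $1-2\|Lf'\|$ of $L\cap F$. This proportion lies strictly between $0$ and $1/4$, contradicting Fact A. Therefore $L\subseteq F$, and $f$ lies in $F$.

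**Case 2: $f'$ is a sum of at most two $n$-flats.** We may assume that $f=X+Y+Z$ is a sum of three $n$-flats. If two $n$-flats share at least half their points, their sum is zero or an $n$-flat. So we may assume that each of $\|XY\|,\|XZ\|,\|YZ\|$ is zero or a power of two not exceeding $1/4$.

By inclusion–exclusion, $\|f\|<2$ means
$$\|XY\|+\|XZ\|+\|YZ\|>\tfrac12+2\|XYZ\|.$$
At least two terms on the left must equal $1/4$. After renaming,
$$\|XY\|=\|XZ\|=\tfrac14,\qquad \|YZ\|>2\|XYZ\|.$$

Suppose first that $XYZ\ne0$. Then $XYZ$ is the intersection of two flats of codimension $2$ in $X$, so $\|XYZ\|\ge1/16$. This forces $\|YZ\|=1/4$ and $\|XYZ\|=1/16$. By the dimension formula, $X\cap Y$ and $X\cap Z$ span $X$, while $Y$ and $Z$ span an $(n+2)$-flat. That flat contains $f$.

Suppose instead that $XYZ=0$. The flats $X\cap Y$ and $X\cap Z$ are disjoint, so an affine function separates them. Thus $X=X_1+X_2$, where $X_1\supseteq X\cap Y$ and $X_2\supseteq X\cap Z$ are parallel halves of $X$. Choose $p\in Y\cap Z$, and note that $p\notin X$. Let $X_3$ be the translate of $X_1$ through $p$. Then
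$$f=\bigl(Y+(X_1+X_3)\bigr)+\bigl(Z+(X_2+X_3)\bigr).$$
The $n$-flat $X_1+X_3$ contains both $X\cap Y$ and $p$. So it contains more than a quarter of $Y$, and hence at least half. The first bracket is therefore zero or an $n$-flat. The same holds for the second. ∎

## 5. Running time

Take $\mathcal I$ as a look-up table. All integers below have $O(m^2)$ bits.

**Computing $P_\mu$.** Fix $H$ and renumber the other variables $1,\dots,n+2$. Let $p(a,b,t)$ count the $q\in C_H$ of bias $2^{-t}$ that involve only $x_a,\dots,x_b$. By (2), it depends only on the ordered graph formed on $\{a,\dots,b\}$ by the pairs of $\mathcal I_H$.

Since $\mathcal I_H$ is decreasing, the neighbours of $b$ are the first $e$ vertices, for some $e$, and each of them is adjacent to every other vertex. Deleting any one of them therefore leaves the same ordered graph as deleting $a$.

In (2), either $x_b$ is absent, or $E_1$ joins $b$ to the $c$th vertex for some $c\le e$. In the latter case $L_1$ has $2^{c+b-a}$ choices. Hence
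$$p(a,b,t)=p(a,b-1,t)+2^{b-a+1}(2^e-1)\,p(a+1,b-1,t-1).$$
The initial values are $p(a,b,0)=1$, and $p(a,b,t)=0$ for $t>0$ and $b\le a$. The recursion preserves $a+t$, so computing $p(1,n+2,\mu)$ takes $O(m^2)$ operations. Multiply by $2^{\lambda(H)}$ and sum over $H$.

**Computing $Q_\mu$.** Fix the two $r$-sets $H\cup J$ and $H\cup K$. They determine the numbers $d(k)$ in $O(m^2)$ look-ups. The summand is then a product over $k\in[m]$ of factors depending only on $k$, on whether $k\in H$, and on $|H\cap[k]|$. To sum over $H$, scan $k=1,\dots,m$, keeping one partial sum for each value of $|H\cap[k]|$. This takes $O(m^2)$ operations.

For each $\mu$, the total number of arithmetic operations is
$$O\!\left(m^2\binom m{r-2}+m^2\binom mr^{2}\right)=O\!\left(N^{\max\{1,\,2h(r/m)\}}\log^2N\right),$$
where $h$ is the binary entropy function. This is the polynomial bound stated in [2]. For fixed $r$, the left side is polylogarithmic in $N$. The proof of Theorem 1 is complete. ∎

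Term-by-term summation, as proposed in [2], does not suffice for unbounded $\mu$. For the second-order Reed–Muller code with $m=2\mu$, the sum $P_\mu$ has $1\cdot3\cdots(2\mu-1)$ terms, which is not polynomial in $N=4^\mu$.

## Appendix. Comparison with the printed formulas

Nothing above depends on this appendix. References are to the arXiv version of [2].

A tuple $u\in S_\mu$ of [2] lists $H$ and then the pairs of $M$. Its statistics $\alpha_u,\beta_u,\gamma_u$ are our $\alpha,\beta,\gamma$.

A tuple $u\in T_\mu$ lists $H,J,K$. If $k$ is the $t$th element of $K$, then $s_u(t)$ is our factor indexed by $k$. Indeed, for $J\ne K$ we have $d(k)=\nu_H(k)-t+1$. For $J=K$ we have $d(k)=\bar\varphi_{u,[1,r]}(b_u(t))+1$ and $|J\cap[k]|=t$.

In [2] the pair $\{J,K\}$ is unordered, and only the terms with $J=K$ are halved. This is equivalent, because our summand counts ordered pairs of flats and so is symmetric in $J,K$. Negative factors are replaced there by zero. This changes nothing, since by Section 3.2 a negative factor can occur only after a zero factor.

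The four corrections are as follows.

1. The subscripts of $\lambda$ in the last display of Theorem 6 disagree with Theorems 3 and 5, from which it is assembled. We follow those theorems.
2. The condition $k<t$ in the definition of $\alpha_u$ must be reversed, since otherwise $\alpha_u$ is always zero. The second-order Reed–Muller code of length $16$ has $256+128+64=448$ words of weight $6$, whereas $\alpha_u=0$ gives $384$.
3. The maximum defining $b_u(t)$ must be taken over indices below $i_{r+t}$ that do not occur in $u$, and is $0$ if none qualifies. Only those variables can occur in $a_k+b_k$.
4. The prefactor in Theorem 5 must be $2^{\lambda(H)+\lambda_H(J)}$ rather than $2^{\lambda(H\cup J)}$, because $F$ may involve the variables of $J$. For example, take the fourth-order Reed–Muller code with $m=7$, and let $\mu=3$ and $H=\{7\}$. There are $2^7$ hyperplanes $F$, while the printed exponent allows only $2^4$.

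The formulas of [5] agree with corrections 3 and 4.

For the running $[128,80]$ example of [2], Theorem 1 gives $5680$ words of weight $8$ and $508672$ of weight $12$, as printed there. For weight $14$ it gives $(27+12+8)\,2^{15}=1540096$, from $H=\{1\},\{2\},\{3\}$, in place of the printed $1835008$.
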